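# SU(3) Breaking in s-Wave Hyperon Decays at Two Loops

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute at two loops in heavy-baryon chiral perturbation theory the weak octet matrix elements that govern $s$-wave nonleptonic hyperon decays. All terms that cannot be imitated by higher-order couplings are given in closed form, for arbitrary $\hat m/m_s$. The nonlinear meson vertices only shift the meson masses and supply a factor common to all decays. We obtain the $m_s^2\ln^2m_s$ correction to the Lee–Sugawara relation, which involves no new coupling, and use it to test the $SU(3)$ resummation of Luty and White. At their fitted couplings and reference mass, the resummation reduces this correction by a factor of about six.

## 1. Introduction

In this paper we carry the calculation of $SU(3)$ breaking in $s$-wave nonleptonic hyperon decays from one loop to two. The three nonzero $\Delta I=\frac12$ amplitudes depend on two couplings at lowest order, and so obey one $SU(3)$ relation, that of Lee and Sugawara [1]. It works well, although the chiral logarithms in the individual amplitudes are large [2].

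Luty and White [3] proposed an explanation. They re-expanded the amplitudes about a world in which all mesons have a common mass $m$, and found that the remaining one-loop logarithms are small. Since $m$ was chosen to make them small, the proposal needs a test at the next order.

Later work has stayed at one loop. It includes heavy-baryon calculations with counterterms or decuplet states [4] and, most recently, relativistic calculations [5], in which convergence is again found to be slow. Weinberg showed that two-loop double logarithms depend only on lowest-order couplings [6]. They are known for $K\to\pi\pi$ [7] and for the two-flavor nucleon coupling $g_A$ [8,9]. We know of no two-loop result for hyperon nonleptonic decays.

Our main results are the two-loop matrix elements, eqs. (11) and (14), and the Lee–Sugawara correction, eq. (19). Loops are organized into commutators in the spirit of the one-loop large-$N_c$ analysis of ref. [10]. We do not determine the counterterms, and we do not treat semileptonic decays.

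Section 2 sets up the effective lagrangian, and section 3 contains the two-loop calculation. Section 4 applies it to the decays, and section 5 tests the resummation. We conclude in section 6. The flavor algebra is in the appendix.

## 2. The Effective Lagrangian

### 2.1. Mesons

We use the conventions of ref. [3], with $\xi=\exp(i\pi^aT^a/f)$, $f\simeq93$ MeV, and exact isospin. Indices $Q,R$ run over the multiplets $\pi,K,\eta$. Let $t_a=[T^a,\,\cdot\,]$ and $\theta=\pi^at_a/f$.

We work in $n=3-2\epsilon$ space dimensions and define

$$d\sigma_a=\frac{\mu^{2\epsilon}d^nk}{(2\pi)^n\,2\omega f^2},\qquad d\rho_a=\frac{k^2}{n}\,d\sigma_a,\qquad \omega^2=k^2+m_a^2 .$$

Their moments are

$$M_a(p)\equiv\int\frac{d\rho_a}{\omega^{p}}=\mathcal N\,m_a^{4-p}\Big(\frac{\mu}{m_a}\Big)^{2\epsilon}\frac{\Gamma(p/2-2+\epsilon)}{\Gamma(p/2+1/2)},\qquad \int\frac{d\sigma_a}{\omega^p}=(p+1)M_a(p+2),\tag{1}$$

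with $\mathcal N=\sqrt\pi/(32\pi^2f^2)+O(\epsilon)$. After subtraction, $M_a(2)$ becomes

$$I_a=\frac{m_a^2L_a}{16\pi^2f^2},\qquad L_a=\ln\frac{m_a^2}{\mu^2}.$$

The tadpole $\langle\theta^2\rangle$ has eigenvalues

$$q_\pi=2I_\pi+I_K,\qquad q_K=\tfrac34(I_\pi+2I_K+I_\eta),\qquad q_\eta=3I_K .$$

The kinetic term is ${\rm tr}[\partial\Pi\,(1-\theta^2/3+\cdots)\,\partial\Pi]$, with $\Pi=\pi^aT^a$. The meson propagators therefore have residues $Z_Q=1+q_Q/3$.

### 2.2. Baryons

The octet baryons are static at lowest order [11]. Put $x=D+F$, $y=D-F$ and $h_\pm=h_D\pm h_F$, and define

$$G_aB=x\,T^aB+y\,BT^a,\qquad \mathcal O(h)B=h_+\,hB+h_-\,Bh,$$

with traces removed. The strong vertices are

$$H=\frac1f\,\sigma_iG_a\big[(1-\tfrac16\theta^2+\cdots)\,\partial_i\pi\big]^a+\frac1{2f^2}f_{abc}\,\pi^a\dot\pi^b\,t_c+\cdots.\tag{2}$$

We call these the axial and vector vertices. The $(8_L,1_R)$ weak vertex is $\mathcal O(\xi^\dagger h\xi)=\mathcal O(e^{-i\theta}h)$, where $h_{ij}=\delta_{i2}\delta_{j3}$.

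Isospin leaves four matrix elements of the weak operator,

$$w=\big(\langle p|\mathcal O|\Sigma^+\rangle,\ \sqrt6\langle n|\mathcal O|\Lambda\rangle,\ \sqrt6\langle\Lambda|\mathcal O|\Xi^0\rangle,\ \langle\Sigma^-|\mathcal O|\Xi^-\rangle\big).$$

At tree level,

$$w^{(0)}=h_-(1,1,-2,0)+h_+(0,-2,1,1).\tag{3}$$

Two-loop graphs with these vertices are of relative order $m_q^2$. Every other vertex, including baryon mass splittings, recoil and the mesonic weak coupling $h_\pi$, enters through this order only in tree and one-loop graphs. Such graphs contain at most one logarithm.

We write $\doteq$ for equality up to polynomials in the quark masses of degree one or two, and quadratic polynomials times a single $L_Q$. These terms cannot be separated from higher-order couplings. Everything else in the two-loop graphs is kept.

## 3. Matrix Elements at Two Loops

On the baryon's world line, rotational invariance gives

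$$\langle\pi^a(\tau)\pi^a(0)\rangle=f^2\!\int\! d\sigma_a\,e^{-\omega|\tau|},\qquad\langle\partial_i\pi^a(\tau)\,\partial_j\pi^a(0)\rangle=f^2\delta_{ij}\!\int\! d\rho_a\,e^{-\omega|\tau|},\qquad\langle\pi\,\partial_i\pi\rangle=0\tag{4}$$

in Euclidean time, with no sum on $a$. Gradients thus contract only with gradients.

A two-loop graph either has two propagators ending on the baryon line, or is a one-loop graph with a meson tadpole inserted. By eq. (4), the graphs fall into classes with zero, two or four axial vertices.

### 3.1. Nonlinear Vertices

Consider first the graphs with no axial vertex. Self-contractions of the vector vertex vanish. What remains are the tadpoles of $e^{-i\theta}$ and the graphs in which a vector vertex creates two mesons. Let $s=\omega_a+\omega_b$, and define

$$J_{ab}=\int d\sigma_ad\sigma_b\,\frac{(\omega_b-\omega_a)^2}{s^2},\qquad B_{ab}=\int d\sigma_ad\sigma_b\,\frac{\omega_b-\omega_a}{s}.$$

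If the pair is absorbed at a second vector vertex, the graph and the baryon wavefunction renormalization give

$$-\tfrac1{16}\sum J_{ab}f_{abc}^2\,[t_c,[t_c,\mathcal O(h)]].$$

If it is absorbed at the weak vertex, the two time orderings give

$$-\tfrac i8\sum B_{ab}f_{abc}\,[t_c,\mathcal O(\{t_a,t_b\}h)].$$

Now $[t_c,\mathcal O(h)]=\mathcal O(t_ch)$. The whole class therefore replaces $h$ by

$$\Big(1-\tfrac12\sum Z_aI_at_a^2+\tfrac1{24}\langle\theta^4\rangle-\tfrac1{16}\sum J_{ab}f_{abc}^2t_c^2-\tfrac18\sum B_{ab}[t_a,t_b]\{t_a,t_b\}\Big)h,$$

where $\langle\theta^4\rangle=\sum I_aI_b(t_a^2t_b^2+t_at_bt_at_b+t_at_b^2t_a)$. This map conserves isospin and hypercharge, so it multiplies $h$ by a number $\kappa$. Inserting the structure constants,

$$\begin{aligned}\kappa\doteq{}&1-\tfrac12q_K-\tfrac1{128}\big(27I_\pi^2+12I_K^2-9I_\eta^2+6I_\pi I_K-18I_\pi I_\eta+54I_KI_\eta\big)\\&-\tfrac1{64}\big(6J_{\pi\pi}+12J_{KK}+9J_{\pi K}+9J_{K\eta}\big)-\tfrac3{32}\big(B_{K\pi}-3B_{K\eta}\big).\end{aligned}\tag{5}$$

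Here and below, one-loop terms are evaluated at the meson pole masses.

The graphs with two axial vertices are one-loop graphs carrying a tadpole.

- A tadpole on the weak vertex gives the one-loop part of $\kappa$.
- A tadpole on an axial vertex gives a factor $1-q_a/6$.
- A tadpole on the propagator gives $Z_a$ and the pole mass.

Since $(1-q_a/6)^2Z_a=1$ to this order, only $\kappa$ and the pole masses survive.

### 3.2. Four Axial Vertices

The last class involves only the linear couplings $X=\sigma_iG_a$. Let the labels 1 and 2 stand for $(i,a,\omega)$, summed with measure $d\rho$, and let $s=\omega_1+\omega_2$. In Rayleigh–Schrödinger perturbation theory the dressed baryon is $\Omega|B\rangle$, with

$$\Omega=1-\frac{a_1^\dagger X_1}{\omega_1}+\frac{a_2^\dagger a_1^\dagger X_2X_1}{\omega_1s}-\frac{a_1^\dagger}{\omega_1}\Big[\frac{X_2X_2X_1}{\omega_1s}+\frac{X_2X_1X_2}{\omega_2s}-\frac{X_1X_2X_2}{\omega_1\omega_2}\Big]+\cdots.$$

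The omitted terms do not contribute at this order. With $N(O)=\langle0|\Omega^\dagger O\Omega|0\rangle$, the matrix elements of an operator $O$ are those of $N(1)^{-1/2}N(O)N(1)^{-1/2}$.

Define

$$v=\frac1{\omega_1^2\omega_2s},\qquad u=\frac1{\omega_1\omega_2s^2}.$$

The identities $1/(\omega_1^2s^2)=v-u$ and $1/(\omega_1^3s)=1/(\omega_1^3\omega_2)-v$ reduce the fourth-order part of $N$ to

$$N_4(O)=v\,S(O)+\frac u2\,[X_1,X_2]\,O\,[X_1,X_2]+\frac{X_1\{X_2^2,O\}X_1-\{X_2^2,X_1OX_1\}}{\omega_1^3\omega_2},\tag{6}$$

$$S(O)=X_1X_2OX_2X_1+X_1OX_2[X_1,X_2]+[X_2,X_1]X_2OX_1 .$$

For any linear map $\Psi$ on operators, write $\overline\Psi(O)=\Psi(O)-\frac12\{\Psi(1),O\}$. Expanding the normalization factors, the full fourth-order term is

$$\overline{N_4}(O)+\frac{C_{12}}{\omega_1^2\omega_2^2},\qquad C_{12}=-\tfrac12\{X_2^2,X_1OX_1\}+\tfrac38\{X_1^2X_2^2,O\}+\tfrac14X_1^2OX_2^2 .\tag{7}$$

The one-loop term is $E_1O/\omega_1^2$, where $E_1O=X_1OX_1-\frac12\{X_1^2,O\}$. Let $\delta_2E_1$ be the first variation of $E_1$ under $X_1\to X_1+E_2X_1$. Summed over a meson multiplet, $X_1^2$ and $X_2^2$ are diagonal and commute. Multiplying out then gives

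$$(E_1E_2+\delta_2E_1)\,O=\overline S(O)+C_{12}+C_{21}.\tag{8}$$

We also have $v+(1\leftrightarrow2)=1/(\omega_1^2\omega_2^2)$. The $S$ and $C$ terms of eq. (7) therefore combine into $v\,(E_1E_2+\delta_2E_1)O$.

The weak operator is independent of spin, so the spin sums follow from $\sigma_i\sigma_i=3$ and $\sigma_j\sigma_i\sigma_j=-\sigma_i$. Define the flavor maps

$$\Phi_Q(O)=\sum_{a\in Q}G_aOG_a,\qquad z_Q=\Phi_Q(1),\qquad\mathcal D_Q=\overline{\Phi_Q}.$$

Let $\delta_R\mathcal D_Q$ be the variation of $\mathcal D_Q$ under

$$\delta_RG_a=-\Phi_R(G_a)-\tfrac32\{z_R,G_a\}.\tag{9}$$

With $K_{ab}=[G_a,G_b]$, the three structures in eq. (6) become

$$\begin{aligned}\mathcal A_{QR}&=9\,\mathcal D_Q\mathcal D_R+3\,\delta_R\mathcal D_Q,\\ \mathcal Y_{QR}(O)&=-\tfrac32\sum_{a\in Q,\,b\in R}K_{ab}OK_{ab}-6(\Phi_Q\Phi_R+\Phi_R\Phi_Q)(O),\\ \mathcal M_{QR}(O)&=9\,\Phi_Q(\{z_R,O\})-9\,\{z_R,\Phi_Q(O)\}.\end{aligned}\tag{10}$$

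The sum of all graphs with lowest-order vertices through two loops is then

$$\boxed{\,w\doteq\kappa\Big[1+3\sum_QI_Q\mathcal D_Q+\sum_{Q,R}\big(V_{QR}\,\mathcal A_{QR}+U_{QR}\,\overline{\mathcal Y_{QR}}+W_{QR}\,\overline{\mathcal M_{QR}}\big)\Big]w^{(0)}.}\tag{11}$$

Here $V_{QR}$ and $U_{QR}$ are the integrals of $v$ and $u$, with meson 1 in $Q$ and meson 2 in $R$. The third integral is finite:

$$W_{QR}=M_Q(3)M_R(1)=-\frac{m_Qm_R^3}{384\pi^2f^4}.$$

The appendix gives all the flavor maps explicitly.

### 3.3. The Loop Integrals

We use the Mellin–Barnes representation

$$\frac1s=-\int\frac{d\zeta}{2\pi i}\,\frac{\pi}{\sin\pi\zeta}\,\omega_1^{\zeta}\,\omega_2^{-1-\zeta},\qquad-1<{\rm Re}\,\zeta<0,$$

and its derivative with respect to $\omega_1$. For a polynomial $P$, define

$$\mathcal I_{QR}[P]=-\int\frac{d\zeta}{2\pi i}\,\frac{\pi P(\zeta)}{\sin\pi\zeta}\,M_Q(2-\zeta)\,M_R(2+\zeta).$$

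By eq. (1), all four integrals are of this type:

$$V=\mathcal I[1],\qquad U=\mathcal I[-\zeta],\qquad J=I_QI_R-4\,\mathcal I[\zeta^3-\zeta],\qquad B=2\,\mathcal I[1-\zeta^2]-I_QI_R .\tag{12}$$

Let $a=m_Q$, $b=m_R$ and $r=b/a$, and remove a factor $(16\pi^2f^2)^{-2}$. At $\epsilon=0$ the reflection formula reduces the integrand to

$$\frac{4\pi^2a^2b^2\,r^{-\zeta}P(\zeta)}{\sin^2(\pi\zeta/2)\;\zeta(\zeta^2-1)(\zeta^2-4)}=\frac{4\pi^2a^2b^2\,r^{-\zeta}}{\sin^2(\pi\zeta/2)}\sum_{j=-2}^2\frac{c_jP(j)}{\zeta-j},\tag{13}$$

where $c_0=\frac14$, $c_{\pm1}=-\frac16$ and $c_{\pm2}=\frac1{24}$. For $r<1$ we close the contour to the left, and meet three kinds of pole.

*The simple pole* at $\zeta=-1$ gives $-\frac23\pi^2P(-1)\,ab^3$.

*The double poles* at $\zeta=-2k$, $k\ge2$, give

$$16\sum_jc_jP(j)\,a^{2+j}b^{2-j}\int_0^r\tau^{2k+j-1}\ln\tau\,d\tau .$$

We may extend the sum over $k$ to all $2k+j\geq1$, since the added terms are dropped by $\doteq$. The geometric series then produce the dilogarithms

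$$\Lambda_l(r)=-\int_0^r\frac{\tau^l\ln\tau}{1-\tau^2}\,d\tau,\qquad l=0,1 .$$

*The pinches* at $\zeta=j=0,\pm2$ require $\epsilon\ne0$. With $\lambda=\zeta-j$, the integrand there is

$$C_j\,\frac{(\mu^2/ab)^{2\epsilon}\,r^{-\lambda}}{\lambda(\lambda^2-4\epsilon^2)}\,[1+O(\lambda,\epsilon)],\qquad C_j=16\,c_jP(j)\,a^{2+j}b^{2-j}.$$

The pole $\lambda=-2\epsilon$ lies to the left of the contour and gives $C_j(\mu/a)^{4\epsilon}/8\epsilon^2$. For $j=-2$ the pole $\lambda=0$ also lies to the left, and gives $-C_j(\mu^2/ab)^{2\epsilon}/4\epsilon^2$.

One-loop counterterm graphs must cancel the nonlocal poles $L/\epsilon$ [6]. This fixes their double poles to be $-C_j(\mu/a)^{2\epsilon}/4\epsilon^2$ for $j=0,2$, and $+C_j(\mu/b)^{2\epsilon}/4\epsilon^2$ for $j=-2$. The finite remainders are $C_jL_Q^2/8$ and $C_j(L_Q^2-2L_QL_R)/8$, respectively. The $O(\lambda,\epsilon)$ corrections, including those from the spin algebra, affect only terms dropped by $\doteq$.

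Adding the three contributions,

$$\boxed{\begin{aligned}(16\pi^2f^2)^2\,\mathcal I_{QR}[P]\doteq{}&\tfrac23\big[P(2)a^4+6P(0)a^2b^2+P(-2)b^4\big]\big[\tfrac18L_Q^2-\Lambda_1(r)\big]-\tfrac16P(-2)\,b^4L_QL_R\\&+\tfrac83\big[P(1)a^3b+P(-1)ab^3\big]\Lambda_0(r)-\tfrac23\pi^2P(-1)\,ab^3 .\end{aligned}}\tag{14}$$

Both sides are analytic at $r=1$, so this holds for all $r>0$.

### 3.4. Double Logarithms

In the chiral limit at fixed mass ratios, the $L_Q$ differ from a common $L$ by constants. In units of $(L/16\pi^2f^2)^2$, eq. (14) gives

$$V_{QR}\to\tfrac12m_Q^2m_R^2+\tfrac1{12}(m_Q^4-m_R^4),\qquad U_{QR}\to-\tfrac16(m_Q^4+m_R^4).\tag{15}$$

Put $\delta=(m_K^2-m_\pi^2)/3$, so that $m_\eta^2=m_\pi^2+4\delta$. The double logarithm in the bracket of eq. (11), acting on $w^{(0)}$, is

$$\frac1{144}\Big(\frac{L}{16\pi^2f^2}\Big)^2\big[h_-\,\gamma_i(x,y)+h_+\,\gamma_{5-i}(y,x)\big].\tag{16}$$

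Table 1 lists the $\gamma_i$. Each entry gives the coefficients of $(x^4,x^3y,x^2y^2,xy^3,y^4)$.

| $i$ | $m_\pi^4$ | $m_\pi^2\delta$ | $\delta^2$ |
|---|---|---|---|
| 1 | (106, −24, 1596, −416, 2556) | (258, −72, 7236, −2496, 13428) | (48, 1860, 5706, −3732, 17322) |
| 2 | (130, −1400, 420, −1568, 1180) | (2966, −5032, 5880, −3832, 5780) | (4441, −5210, 5946, 1978, 6145) |
| 3 | (−224, 736, −2604, 1408, −4424) | (−340, 6968, −9564, 14120, −15988) | (313, 12868, −7068, 15796, −12857) |
| 4 | (−12, 688, 588, 576, 688) | (−36, 2616, 2304, 1872, 2220) | (27, 1554, 3258, 2430, 1671) |

*Table 1: The two-loop coefficients $\gamma_i$.*

### 3.5. Checks

1. The one-loop term of eq. (11) reproduces the $D$- and $F$-dependent octet logarithms of ref. [4].

2. Eq. (14) satisfies $V_{QR}+V_{RQ}\doteq I_QI_R$ and $U_{QR}\doteq U_{RQ}$, although these symmetries were not imposed in evaluating it.

3. Eqs. (6)–(8) also hold for spin-dependent $O$. For two flavors, take $X=\frac12g\sigma_i\tau_a$ and $O=\sigma_3\tau_3$. The $v$ and $u$ terms give $6g^4I_\pi^2$ and $-2g^4I_\pi^2$. Their sum corresponds to the term $16g^4$ in the coefficient of $\ln^2(m_\pi/\mu)$ in $g_A/g$, as found in refs. [8,9].

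4. For $m_\pi\ll m_K$ the weak operator is an $SU(2)_L$ doublet. So $\kappa$ must contain the factor $1-\frac38I_\pi f^2/f_2^2$, where $f_2=f(1-I_K/2)$ is the two-flavor decay constant [12]. This requires the terms $I_\pi(-\frac3{32}I_K+\frac9{64}I_\eta)$. Eq. (5) gives exactly these, because the coefficients of $I_\pi$ in $J_{\pi K}$ and $B_{K\pi}$ are $I_K$ and $-I_K$.

## 4. Nonleptonic Decays

The decays are kinematically allowed near the chiral limit only if $m_\pi$ is no larger than the baryon splittings. We therefore count $\hat m=O(m_s^2)$. The pion mass, the pion energy and the splittings then share a soft scale $q=O(m_s)$, well below $m_K=O(m_s^{1/2})$.

Integrating out the $K$ and $\eta$ gives a two-flavor theory of hyperons [13]. Its leading weak operators are the four $SU(2)_L$ doublets described in the appendix, with the isospinor $\psi=(0,1)^T$ replaced by $\xi^\dagger\psi$. Pion loops are scaleless in the matching, so the coefficients are the $w_i$ at $\hat m=0$. Expanding $\xi^\dagger$ gives the soft-pion relations [14]

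$$\mathcal A_{n\Sigma^+}=0,\qquad\mathcal A_{n\Sigma^-}=-w_1,\qquad\mathcal A_{p\Lambda}=-\frac{w_2}{\sqrt6},\qquad\mathcal A_{\Lambda\Xi^-}=-\frac{w_3}{\sqrt6}.\tag{17}$$

A common normalization proportional to $1/f_\pi$ has been absorbed into $h_D$ and $h_F$.

Corrections to eq. (17) cannot change the leading logarithms. A graph with $\ell$ loops costs at least $m_s^\ell$ and has at most $\ell$ logarithms. Each derivative, $\hat m$ insertion, recoil correction or soft pion loop costs at least one further factor $q/m_K=O(m_s^{1/2})$. Baryon pole graphs are pure $p$-wave unless they contain such a factor. The terms $m_s^\ell\ln^\ell m_s$ are therefore given by eq. (17) for every $\ell$.

Eqs. (11) and (16), with the last column of table 1, thus give the $s$-wave amplitudes through $m_s^2\ln^2m_s$. The Lee–Sugawara combination is

$$\Delta_{\rm LS}=\frac3{\sqrt6}\mathcal A_{n\Sigma^-}+\mathcal A_{p\Lambda}+2\mathcal A_{\Lambda\Xi^-}=-\frac{3w_1+w_2+2w_3}{\sqrt6}.$$

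Its leading logarithms through two loops are

$$\Delta_{\rm LS}=-\frac{\kappa}{\sqrt6}\big[\beta_KI_K+\beta_\eta I_\eta+\beta_2I_K^2\big].\tag{18}$$

The one-loop coefficients are $\beta_K=-12D^2h_D$ and $\beta_\eta=3D[(2F-D)h_D+Dh_F]$. The two-loop coefficient is

$$\boxed{\begin{aligned}\beta_2={}&\frac{h_D}{27}\big(3281D^4-1682D^3F+5436D^2F^2-3654DF^3-162F^4\big)\\&-\frac{h_F}{9}\big(226D^4-846D^3F+1074D^2F^2-396DF^3+27F^4\big).\end{aligned}}\tag{19}$$

The decuplet remains heavy as $m_s\to0$, and affects only higher-order couplings. Eq. (19) is therefore the asymptotic coefficient in QCD for the octet part of the weak hamiltonian.

At $D=0$ the one-loop logarithms preserve the Lee–Sugawara relation. The two-loop term does not, since then $\beta_2=-3F^4(2h_D+h_F)$.

## 5. The $SU(3)$ Expansion at Two Loops

We now express eq. (18) in terms of the couplings $D',F',h_D',h_F'$ and the decay constant $f'$ of a world with common meson mass $m$. Let $I=m^2L/16\pi^2f^2$. The one-loop shifts of ref. [3] are

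$$\begin{aligned}\delta D&=-\tfrac32D(3D^2+5F^2)\,I,&\delta h_D&=-\tfrac12\big[(13D^2+9F^2)h_D+18DFh_F\big]I,\\ \delta F&=-\tfrac16F(25D^2+63F^2)\,I,&\delta h_F&=-\tfrac12\big[(5D^2+9F^2)h_F+10DFh_D\big]I.\end{aligned}$$

We have left out two overall rescalings. That of $D$ and $F$ cancels against $f'=f(1-\frac32I)$ [12] in the ratios $D/f$ and $F/f$. That of $h_D$ and $h_F$ only changes $\kappa$.

Under these shifts the one-loop coefficient $\beta_1=\beta_K+\frac43\beta_\eta$ changes by $\dot\beta I$, where

$$\dot\beta=h_D\big(248D^4-\tfrac{424}3D^3F+312D^2F^2-180DF^3\big)-h_F\big(46D^4-144D^3F+150D^2F^2\big).$$

In terms of the primed couplings, eq. (18) therefore keeps its form, with

$$\beta_2\to\beta_2-\frac{m^2}{m_K^2}\,\dot\beta .\tag{20}$$

No choice of $m$ cancels this for all couplings, because $\dot\beta$ has no $F^4$ term. For realistic couplings, however, the cancellation is substantial. The fits of ref. [3] give $D'=0.87$, $F'=0.53$, $h_D'=-0.56$ and $h_F'=1.31$, so that

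$$\beta_1=8.7,\qquad\beta_2-\frac{m^2}{m_K^2}\dot\beta=-42.6+86.5\,\frac{m^2}{m_K^2}.\tag{21}$$

The two-loop coefficient vanishes at $m=0.70\,m_K\simeq350$ MeV. This is close to the value $m=320$ MeV that Luty and White selected from the one-loop corrections alone. At their value the coefficient is $-6.5$.

To indicate the size, take a common logarithm with $m_K=495$ MeV and $\mu=770$ MeV, so that $I_K\simeq-0.16$. Holding the numerical couplings fixed, the two-loop term is 78% of the one-loop term for $m=0$, and 12% for $m=320$ MeV. In both cases it adds to the positive one-loop value of $\Delta_{\rm LS}$. It does not explain the negative experimental value, $-0.23\pm0.03$, quoted in ref. [3].

These percentages are only indicative. At the physical $m_s$ the logarithms are not large, the decuplet is not heavy, and the terms of order $m_s$, $m_s^{3/2}$ and $m_s^2\ln m_s$ may be just as important.

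## 6. Conclusions

We have obtained the parameter-free two-loop terms in the weak octet matrix elements, with their exact dependence on the meson masses. Apart from a common factor and the pole masses, they come entirely from the linear meson–baryon coupling. They determine the $m_s^2\ln^2m_s$ terms in all the $s$-wave amplitudes.

The resummation of Luty and White passes its first test beyond one loop. A reference mass chosen at one loop removes about 85% of the coefficient $\beta_2$ in the Lee–Sugawara relation. This supports their expansion, although it does not establish that the expansion converges.

## Appendix A. Flavor Algebra

Split the baryon matrix into a traceless $2\times2$ block $\Sigma$, a column $N$, a row $\Xi$, and $\Lambda$. Three types of operator occur.

- A doublet $w$ with isospinor $\psi$ sends $\Sigma\to w_1\Sigma\psi$ and $\Lambda\to w_2\psi/\sqrt6$, both in $N$. It sends $\Xi\to w_3\,\Xi\psi/\sqrt6$ in $\Lambda$, and $\Xi\to w_4(\psi\Xi-\frac12\Xi\psi)$ in $\Sigma$.
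- A triplet $b$ with traceless matrix $E$ sends $N\to b_NEN$, $\Xi\to b_\Xi\Xi E$ and $\Sigma\to\frac12b_\Sigma[E,\Sigma]$. It also sends $\Lambda\to b_\Lambda E/\sqrt6$ in $\Sigma$, and $\Sigma\to b_\Lambda{\rm tr}(E\Sigma)/\sqrt6$ in $\Lambda$.
- A singlet $g$ is diagonal.

Triplets and singlets are listed in the order $(N,\Sigma,\Lambda,\Xi)$. The couplings $\sqrt2\,G$ of the $K$, $\pi$ and $\eta$ are the doublet $k$, the triplet $a$ and the singlet $e/\sqrt6$:

$$k=(y,\,y-2x,\,x-2y,\,x),\quad a=(x,\,x-y,\,x+y,\,y),\quad e=(x-2y,\,x+y,\,-x-y,\,y-2x).$$

For orthonormal traceless $E$ we have $\sum EAE^\dagger={\rm tr}A-\frac12A$, and for the isospinors $\sum\psi\psi^\dagger=1$. These completeness relations give

$$\begin{aligned}
12\Phi_\pi w&=\big(a_N(6a_\Sigma w_1+a_\Lambda w_2),\ 9a_Na_\Lambda w_1,\ 9a_\Lambda a_\Xi w_4,\ a_\Xi(a_\Lambda w_3-6a_\Sigma w_4)\big),\\
12\Phi_Kw&=\big(k_4(k_2w_3-3k_1w_4),\ k_3(k_2w_3+9k_1w_4),\ k_2(k_3w_2+9k_4w_1),\ k_1(k_3w_2-3k_4w_1)\big),\\
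12\Phi_\eta w&=\big(e_Ne_\Sigma w_1,\ e_Ne_\Lambda w_2,\ e_\Lambda e_\Xi w_3,\ e_\Sigma e_\Xi w_4\big),\\[3pt]
12\Phi_\pi b&=\big(-3a_N^2b_N,\ a_\Sigma(3a_\Sigma b_\Sigma-2a_\Lambda b_\Lambda),\ a_\Lambda(a_\Lambda b_\Lambda-6a_\Sigma b_\Sigma),\ -3a_\Xi^2b_\Xi\big),\\
12\Phi_Kb&=\big(6k_1^2b_\Sigma+2k_1k_2b_\Lambda,\ 6k_1^2b_N-6k_4^2b_\Xi,\ 6k_1k_2b_N+6k_3k_4b_\Xi,\ 2k_3k_4b_\Lambda-6k_4^2b_\Sigma\big),\\
12\Phi_\eta b&=\big(e_N^2b_N,\ e_\Sigma^2b_\Sigma,\ e_\Sigma e_\Lambda b_\Lambda,\ e_\Xi^2b_\Xi\big),\\[3pt]
12\Phi_\pi g&=\big(9a_N^2g_N,\ 6a_\Sigma^2g_\Sigma+a_\Lambda^2g_\Lambda,\ 3a_\Lambda^2g_\Sigma,\ 9a_\Xi^2g_\Xi\big),\\
12\Phi_Kg&=\big(9k_1^2g_\Sigma+k_2^2g_\Lambda,\ 6k_1^2g_N+6k_4^2g_\Xi,\ 2k_2^2g_N+2k_3^2g_\Xi,\ 9k_4^2g_\Sigma+k_3^2g_\Lambda\big),\\
12\Phi_\eta g&=\big(e_N^2g_N,\ e_\Sigma^2g_\Sigma,\ e_\Lambda^2g_\Lambda,\ e_\Xi^2g_\Xi\big).
\end{aligned}$$

These formulas hold for arbitrary $k$, $a$ and $e$. They give $z_Q$ and the shifts in eq. (9) directly, and they give $\delta_R\mathcal D_Q$ on varying the couplings.

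For the commutator term, let $|a\rangle=\sqrt2\,T^a$, and let $H_c$ be $G_c$ with $(x,y)\to(x^2,-y^2)$. Removing the singlet intermediate state from the product $G_aG_b$ gives

$$K_{ab}=if_{abc}H_c-\tfrac23D^2\big(|a\rangle\langle b|-|b\rangle\langle a|\big).$$

For a symmetric isospin-invariant weight $U_{ab}$, it follows that

$$\begin{aligned}\sum U_{ab}K_{ab}OK_{ab}={}&-\sum_cr_cH_cOH_c+\tfrac43D^2\sum_c\big(H_cO\,\tilde t_c+\tilde t_c\,OH_c\big)\\&+\tfrac89D^4\sum_{a,b}U_{ab}\big(O_{ba}|a\rangle\langle b|-O_{bb}|a\rangle\langle a|\big).\end{aligned}$$

Here $(\tilde t_c)_{ab}=U_{ab}(t_c)_{ab}$, and

$$r_\pi=2U_{\pi\pi}+U_{KK},\qquad r_K=\tfrac32(U_{\pi K}+U_{K\eta}),\qquad r_\eta=3U_{KK}.$$

In the weights, the baryons $\Sigma$ and $\Lambda$ count as $\pi$ and $\eta$, while $N$ and $\Xi$ count as $K$. The middle term is the variation of $\sum_Q\Phi_Q$ at couplings $H$ in the direction $\tilde t$. Transposition reverses the components of $w^{(0)}$.

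Transposing the baryon matrix and taking the adjoint exchanges $x\leftrightarrow y$, $h_+\leftrightarrow h_-$ and $w_i\leftrightarrow w_{5-i}$. It is therefore enough to act on $(1,1,-2,0)$.

For weights $p$ and $p'$ on $(\pi,K,\eta)$, define

$$A[p,p']=\sum p_Qp'_R\,\mathcal A_{QR},\qquad Y[p]=-\tfrac16\sum(p_Q+p_R)\,\overline{\mathcal Y_{QR}} .$$

By eq. (15),

$$\frac{\gamma}{144}=\tfrac12A[m^2,m^2]+\tfrac1{12}\big(A[m^4,\mathbf 1]-A[\mathbf 1,m^4]\big)+Y[m^4].$$

With $\mathbf 1=(1,1,1)$, $\mathbf d=(0,3,4)$ and $\mathbf n=(0,0,1)$, the mass weights are

$$m^2=m_\pi^2\mathbf 1+\delta\,\mathbf d,\qquad m^4=m_\pi^4\mathbf 1+2m_\pi^2\delta\,\mathbf d+\delta^2(3\mathbf d+4\mathbf n).$$

Table 2 lists the required products, and their sum is table 1.

| | $i=1$ | $i=2$ | $i=3$ | $i=4$ |
|---|---|---|---|---|
| $48A[\mathbf 1,\mathbf 1]$ | (172, −208, 2088, −992, 2048) | (204, −1296, 1368, −1632, 1008) | (−360, 960, −3816, 2304, −3576) | (−16, 544, 360, 320, 520) |
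| $48A[\mathbf d,\mathbf 1]$ | (258, −456, 5040, −2640, 5376) | (1494, −2640, 4932, −2160, 2544) | (−480, 4176, −8136, 8160, −6588) | (−24, 1032, 756, 480, 780) |
| $48A[\mathbf 1,\mathbf d]$ | (280, −272, 3096, −1232, 4948) | (760, −2000, 3876, −4376, 2272) | (−1004, 4336, −11136, 7792, −6188) | (−36, 1008, 804, 312, 984) |
| $48A[\mathbf d,\mathbf d]$ | (627, 132, 9216, −6132, 13722) | (3415, −5660, 12156, −5204, 5722) | (−1904, 15196, −26040, 20968, −11870) | (−36, 1476, 2160, 936, 1584) |
| $48(A[\mathbf n,\mathbf 1]-A[\mathbf 1,\mathbf n])$ | (−7, −28, 306, −214, 134) | (95, −172, 138, 146, −16) | (20, 38, −24, 296, −148) | (0, 6, 24, −24, −42) |
| $144Y[\mathbf 1]$ | (−152, 288, −1536, 1072, −516) | (−176, 544, −1632, 880, −332) | (316, −704, 3120, −2048, 940) | (12, −128, 48, 96, −92) |
| $144Y[\mathbf d]$ | (−269, 556, −2970, 2008, −1136) | (−391, 1124, −3930, 2432, −790) | (812, −2860, 8922, −4996, 1688) | (24, −228, −6, 300, −162) |
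| $144Y[\mathbf n]$ | (−31/2, 40, −243, 178, −77) | (−77/2, 140, −357, 170, −64) | (80, −316, 750, −310, 83) | (0, 0, 12, 6, −6) |

*Table 2: Flavor maps acting on $(1,1,-2,0)$, in the notation of table 1.*
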